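\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pf}[1]{\noindent{\it Proof}: Appendix~\ref{#1}.\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Problem}{Problem}

\title{Bell and Tsirelson Bounds in Generalized Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every solution of $g(p)+g(1-p)=1$ converts local hidden-variable probabilities into non-Newtonian ones. We compute, for arbitrary $g$, the largest factors by which such models violate Bell inequalities and Tsirelson bounds. The two factors coincide and are given by the Wiener norm of $2g((1+t)/2)-1$. An arithmetic that admits a Bell violation therefore also admits correlations forbidden by quantum mechanics. For the arithmetic of the singlet state the factor is $\sinh(\pi/2)$. For any increasing bijection that imitates all quantum correlation matrices it is at least $\pi-1$.
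\end{abstract}
\maketitle

\section{Introduction}

The non-Newtonian calculus of Grossman and Katz \cite{GK} entered the hidden-variable problem through the work of Czachor \cite{C20,C21}. In \cite{C20} he determined the functions $g$ that map probabilities term by term into probabilities. With three or more outcomes they are affine. With two outcomes they form a large family, and one member, $g(p)=\sin^2\frac{\pi}{2}p$, converts a classical model on a circle into singlet-state probabilities. Czachor and Nalikowski \cite{CN} then studied the iterates of this function and found that the higher ones violate the Tsirelson bound for the Clauser--Horne--Shimony--Holt (CHSH) inequality. More recently, the first iterate has been proposed as the link between subquantum and quantum levels \cite{C25}. The interpretation of these models is disputed \cite{Lambare,SS}, but our results do not depend on it.

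These works tell us which $g$ produce probabilities, and they analyze particular models. They leave open which $g$ produce {\it quantum\/} probabilities, and how far the remaining ones depart from quantum mechanics. Theorem~\ref{T1} answers both questions by one formula, valid for every $g$. We also find the least number of settings at which a CHSH-violating arithmetic must cease to be quantum (Theorem~\ref{T2}), a lower bound for arithmetics that imitate all quantum correlations (Theorem~\ref{T3}), and the growth exponent of the violation for non-analytic $g$ (Theorem~\ref{T4}).

Several earlier results are close to ours. The sine is known to map local correlations onto quantum ones if one party has two settings, and to fail if both have more \cite{Ts,Landau,Masanes,Laurent,TVC}. Power series with nonnegative coefficients are the preservers of positive definiteness \cite{Sch} and of locality-sensitive hashing \cite{CK}. Alman {\it et al.\/} \cite{Alman} used Fourier analysis on the cube to show that a function sending $\ell_1$ distances to squared Euclidean ones also sends them to $\ell_1$ distances. Our Corollary~\ref{C1} is a bipartite relative of these theorems. The principle that only analytic functions operate on Fourier and tensor algebras is due to Helson, Kahane, Katznelson and Rudin \cite{HKKR} and to Varopoulos \cite{Var}. The upper bound in Theorem~\ref{T1} is the power-series argument familiar from Krivine's work \cite{Kr}. What is new in that theorem, to our knowledge, is the exactly matching lower bound, obtained without any regularity assumption.

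\section{Escort probabilities and non-Newtonian hidden variables}

Throughout, $g:[0,1]\to[0,1]$ satisfies $g(p)+g(1-p)=1$. By Lemma~1 of \cite{C20}, this means that
\be
\varphi(t)=2g\left(\frac{1+t}{2}\right)-1,\qquad \varphi:[-1,1]\to[-1,1],
\ee
is odd. Unless stated otherwise, $g$ need not be invertible, continuous, or measurable.

Let $a_1,\dots,a_m$ (Alice) and $b_1,\dots,b_n$ (Bob) be $\pm1$-valued random variables of zero mean on a probability space $(\Lambda,\mu)$. Their joint probabilities are $p(\alpha,\beta|x,y)=(1+\alpha\beta C_{xy})/4$, where $C_{xy}=\av{a_xb_y}$. The corresponding {\it $g$-model\/} is
\be
P(\alpha,\beta|x,y)=G\big(p(\alpha,\beta|x,y)\big)=\frac{1+\alpha\beta\,\varphi(C_{xy})}{4},
\qquad G(p)=\frac12 g(2p).\label{model}
\ee
This is the rule used in \cite{C20,C21,CN,C25}. If $g$ is a bijection with $g(1)=1$, then $G$ extends to a bijection of $\mathbb{R}$ by $G(p+\frac12)=G(p)+\frac12$. In the arithmetic generated by $f=G^{-1}$, formula (\ref{model}) is then the non-Newtonian integral $\int\chi_{\alpha|x}\odot\chi_{\beta|y}\odot\rho\,{\rm D}\lambda$ of two local characteristic functions and a density.

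A $g$-model has uniform marginals and is determined by its correlation matrix $\varphi[C]=(\varphi(C_{xy}))$. An arithmetic does not single out particular random variables, so we consider all of them. The matrix $C$ then ranges over the Bell polytope
\be
L_{mn}={\rm conv}\big\{ab^T:\ a\in\{\pm1\}^m,\ b\in\{\pm1\}^n\big\},
\ee
whose elements we call local. Zero means impose no restriction on $C$, since all the variables can be multiplied by one independent fair sign. By Tsirelson's theorem \cite{Ts}, probabilities $(1+\alpha\beta E_{xy})/4$ have a quantum realization if and only if $E$ belongs to
\be
Q_{mn}=\big\{(u_x\cdot v_y):\ u_x,v_y\ \textrm{real vectors of length at most }1\big\}.
\ee

The sets $L_{mn}\subset Q_{mn}$ are the unit balls of norms $\|\cdot\|_L\ge\|\cdot\|_Q$. Neither norm increases on passing to a submatrix. By duality, $\|E\|_L$ is the largest ratio of an expression $\sum_{xy}U_{xy}E_{xy}$ to its Bell bound, and $\|E\|_Q$ is the largest ratio to its Tsirelson bound. The sums are taken in ordinary arithmetic, as they would be by an experimenter. Put
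\be
B_{mn}(g)=\sup_{C\in L_{mn}}\|\varphi[C]\|_L,\qquad
T_{mn}(g)=\sup_{C\in L_{mn}}\|\varphi[C]\|_Q,
\ee
and let $B(g)$ and $T(g)$ be the suprema over $m,n$.

\begin{Problem}
Compute $B(g)$ and $T(g)$. In particular, decide whether some $g$ has $B(g)>1$ and $T(g)\le1$, so that its models violate Bell inequalities but are always quantum.
\end{Problem}

\section{Bell bounds versus Tsirelson bounds}

Suppose that $\varphi(t)=\sum_{k\,\rm odd}c_kt^k$ for $|t|<1$, with $\sum_k|c_k|<\infty$. Define
\be
W(g)=\sum_k|c_k|+|c_\infty|,\qquad c_\infty=\varphi(1)-\sum_kc_k.
\ee
For any other $\varphi$ put $W(g)=\infty$. The number $c_\infty$ is the jump of $\varphi$ at $1$, so for continuous $g$ this is the Wiener norm of $\varphi$.

\begin{Theorem}
\label{T1}
For every $g$,
\be
B(g)=T(g)=W(g).
\ee
\end{Theorem}
\Pf{AppT1}

\begin{Corollary}
\label{C1}
All $g$-models are quantum if and only if all $g$-models are local, and this happens if and only if $W(g)\le1$. The functions of this kind with $g(1)=1$ are exactly the countable convex combinations of
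\be
g_k(p)=\frac{1+(2p-1)^k}{2},\qquad k=1,3,5,\dots,
\ee
and of their pointwise limit $g_\infty$.
\end{Corollary}
Indeed, $g(1)=1$ gives $\sum_kc_k+c_\infty=1$, so $W(g)\le 1$ precisely when all the coefficients are nonnegative. The number $g_k(p)$ is the probability of an odd number of successes in $k$ Bernoulli trials.

Two lemmas explain why $B$ and $T$ coincide. For $F:\{\pm1\}^N\to\mathbb{C}$ write
\be
F(z)=\sum_{S\subset\{1,\dots,N\}}\hat F(S)\chi_S(z),\qquad \chi_S(z)=\prod_{i\in S}z_i,\qquad \|F\|_A=\sum_S|\hat F(S)|.
\ee
Let $M_F$ be the $2^N\times2^N$ matrix with entries $F(zz')$, where $zz'$ is the coordinatewise product. The first lemma is known. It is a form of the absence of quantum advantage in nonlocal computation \cite{LPSW}.

\begin{Lemma}
\label{L1}
For real $F$ one has $\|M_F\|_L=\|M_F\|_Q=\|F\|_A$.
\end{Lemma}
Since $\varphi[M_F]=M_{\varphi\circ F}$, a change of arithmetic keeps us inside a class of matrices on which the two norms agree. In particular, for real $F$,
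\be
\|F\|_A\le1\quad\Longrightarrow\quad\|\varphi\circ F\|_A\le T_{2^N2^N}(g).\label{key}
\ee
Moreover, hidden variables can be multiplied, and this embeds every local matrix in a local matrix of the form $M_F$. We obtain the following.

\begin{Lemma}
\label{L2}
$B_{mn}(g)\le T_{ll}(g)$ for $l=2^{m+n-2}$.
\end{Lemma}
\Pf{AppL}

\begin{Example}
\label{Ex1}
For $g(p)=\sin^2\frac{\pi}{2}p$ we have $\varphi(t)=\sin\frac{\pi}{2}t$, hence
\be
B(g)=T(g)=\sinh\frac{\pi}{2}\approx2.30.
\ee
A factor $\sqrt2$ already occurs with four settings. The function $F=(1-z_1-z_2-z_1z_2)/4$ has $\|F\|_A=1$ and values $\pm\frac12$, so $\varphi\circ F=\sqrt2F$.
\end{Example}

\begin{Example}
Consider the hierarchy of iterates $g^k$, $k\in\mathbb{Z}$, of the same function \cite{CN,C25}. Put $\eta(y)=\sinh\frac{\pi}{2}y$. For $k\ge1$ the iterates satisfy $\varphi^k(iy)=i\eta^k(y)$, and $\eta^k$ is entire with nonnegative Taylor coefficients. Therefore
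\be
B(g^k)=T(g^k)=\underbrace{\eta\circ\dots\circ\eta}_{k}\,(1),
\ee
which grows as a tower of exponentials. The function $\frac{2}{\pi}\arcsin t$ and its iterates have nonnegative coefficients summing to $1$. So all the levels $k\le0$ are local.
\end{Example}

\begin{Example}
\label{Ex3}
The escort rule of nonextensive thermostatistics \cite{TMP} raises probabilities to a power $q>0$ and renormalizes them. Applied to $p(\alpha,\beta|x,y)$, it yields (\ref{model}) with
\be
\varphi(t)=\frac{(1+t)^q-(1-t)^q}{D(t)},\qquad D(t)=(1+t)^q+(1-t)^q.
\ee
There are three regimes.

For $q\le1$, $\varphi$ continues analytically to a self-map of the upper half-plane. The Nevanlinna--Loewner representation \cite{Bhatia} gives $\varphi(t)=\int_{[-1,1]}t(1-st)^{-1}{\rm d}\nu(s)$ with a positive measure $\nu$. Thus $c_k=\int s^{k-1}{\rm d}\nu\ge0$ for odd $k$, and $W=1$. All the models are local.

For $1<q<2$, the arguments of the two terms of $D$ differ by at most $q\pi/2<\pi$ on the closed unit disc, so $D$ has no zeros there. Hence $\varphi'=4q(1-t^2)^{q-1}/D^2$ is bounded in the disc, $\sum_kk^2c_k^2<\infty$, and $W<\infty$ by the Cauchy--Schwarz inequality. As $W\ge c_1=q$, Tsirelson bounds are violated, by a bounded factor.

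For $q\ge2$, $\varphi$ has a pole at $i\tan\frac{\pi}{2q}$, which lies in the closed unit disc. Thus $W=\infty$ and the violation is unbounded.
\end{Example}

\section{Two settings versus three}

By Lemma~\ref{L2}, a CHSH violation entails a non-quantum model with four settings per party. If $g(1)=1$, three settings suffice. The criterion turns out to be a one-sided version of the normalization condition for three outcomes.

\begin{Theorem}
\label{T2}
Let $g(1)=1$. The following are equivalent.
\begin{enumerate}
\item[(i)] All $g$-models with three settings per party are quantum.
\item[(ii)] No $g$-model violates a CHSH inequality.
\item[(iii)] $B_{3n}(g)\le1$ for all $n$.
\item[(iv)] $g(p_1)+g(p_2)+g(p_3)\ge1$ on the tetrahedron with vertices $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$.
\end{enumerate}
For nondecreasing $g$ it is enough to check (iv) for $p_1+p_2+p_3=1$.
\end{Theorem}
\Pf{AppT2}

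\begin{Example}
Take the model of \cite{C20}, with $g(p)=\sin^2\frac{\pi}{2}p$ and $\lambda$ uniform on a circle. The half-circle variables $a_j={\rm sgn}\cos(\lambda-2\pi j/3)$, $j=1,2,3$, agree pairwise with probability $1/3$, and $3g(1/3)=3/4<1$. Let Alice use $a_1,a_2,a_3$ and let Bob use $a_1,a_2$ and $a_1a_2a_3={\rm sgn}\cos3\lambda$. By Appendix~\ref{AppT2}, the resulting probabilities have no quantum realization.
\end{Example}

The next statement shows that the number three cannot be lowered for either party. It also characterizes the singlet bijection. Its `if' part is known \cite{Ts,Laurent,TVC}.

\begin{Corollary}
\label{C2}
Let $g$ be a bijection with $g(1)=1$, and let $m,n\ge2$. Then $\varphi[L_{mn}]=Q_{mn}$ if and only if $\min(m,n)=2$ and $g(p)=\sin^2\frac{\pi}{2}p$.
\end{Corollary}
\Pf{AppC2}

\section{Imitating all quantum correlations}

One may give up equality and ask only that the $g$-models include all quantum correlation matrices. The singlet bijection has this property. Indeed, by adding orthogonal components one can take the vectors $u_x,v_y$ to have unit length. For a standard Gaussian vector $\lambda$, Grothendieck's identity \cite{Pisier} then reads
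\be
u_x\cdot v_y=\sin\left(\frac{\pi}{2}\av{{\rm sgn}(u_x\cdot\lambda)\,{\rm sgn}(v_y\cdot\lambda)}\right).\label{Gr}
\ee
No other increasing bijection achieves the same with a much smaller excess.

\begin{Theorem}
\label{T3}
If $g$ is an increasing bijection and $\varphi[L_{mn}]\supset Q_{mn}$ for all $m,n$, then $T(g)\ge\pi-1$.
\end{Theorem}
\Pf{AppT3}

The bound $\pi-1\approx2.14$ is close to the value $2.30$ from Example~\ref{Ex1}. For comparison, quantum correlations exceed Bell bounds by at most the Grothendieck constant, $K_G<1.783$ \cite{Ts,Kr}. Such an arithmetic thus exceeds quantum bounds by a larger factor than quantum mechanics exceeds classical ones.

\section{Non-analytic bijections}

Non-Newtonian calculus requires no smoothness of $g$, but the correlations are very sensitive to it. Every $m\times m$ matrix with entries in $[-1,1]$ satisfies
\be
\|E\|_Q\le\sqrt m,\label{triv}
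\ee
as one sees by taking for $u_x$ the rows of $E/\sqrt m$ and for $v_y$ the standard basis. A single interior point of non-analyticity makes the $g$-models reach this maximal exponent along a sequence of values of $m$.

\begin{Theorem}
\label{T4}
(a) If $g$ is continuous and is not real-analytic at some point of $(0,1)$, then
\be
\limsup_{m\to\infty}\frac{\ln T_{mm}(g)}{\ln m}=\frac12.
\ee
(b) If $g$ extends analytically to a neighborhood of $[0,1]$, then $T_{mm}(g)=O(m^\gamma)$ for some $\gamma<\frac12$.
\end{Theorem}
\Pf{AppT4}

The case $q<1$ of Example~\ref{Ex3} shows that the endpoints must be excluded in (a).

\begin{Example}
Let $\varphi$ be increasing, convex and piecewise linear on $[0,1]$, with $\varphi(1)=1$ and at least one kink. Condition (iv) reads $\sum_k\varphi(t_k)\le1$ for $t_1+t_2+t_3=1$. If all $t_k\ge0$, it follows from $\varphi(t)\le t$. If $t_3=-u<0$, then $t_1,t_2\in[u,1]$ and convexity gives $\varphi(t_1)+\varphi(t_2)\le1+\varphi(u)$. So this arithmetic, which can be arbitrarily close to the ordinary one, never violates CHSH. Yet it violates Tsirelson bounds by $m^{1/2-o(1)}$ for infinitely many $m$.
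\end{Example}

\section{More outcomes and biased marginals}

The two natural extensions of (\ref{model}) offer no escape from Corollary~\ref{C1}.

Consider first $d\ge3$ outcomes $\alpha,\beta\in\mathbb{Z}_d$ with uniform marginals, and $G(p)=g(dp)/d$. In this paragraph $g:[0,1]\to[0,1]$ is only required to make all the transformed distributions normalized. The distributions $p(\alpha,\beta)=p_{\beta-\alpha}/d$ give $\sum_{k}g(p_k)=1$ for every probability vector of length $d$. By Lemma~2 of \cite{C20}, such a $g$ is affine. With $w=g(1)$ we get $g(p)=wp+(1-w)(1-p)/(d-1)$, so
\be
P(\alpha,\beta|x,y)=w\,p(\alpha,\beta|x,y)+\frac{1-w}{d-1}\sum_{\beta'\ne\beta}p(\alpha,\beta'|x,y).
\ee
This is noise on Bob's side, and the model is local.

Consider next biased binary variables and the conditional rule $P(\alpha,\beta)=g(p(\alpha))\,g(p(\beta|\alpha))$ of \cite{C25}. Let $a_1$ be a fair sign, and let $b=1$ with conditional probabilities $u$ and $v$ for $a_1=1$ and $a_1=-1$. Let $a_2$ be an independent fair sign. Depending on Alice's setting, Bob finds $b=1$ with probability $(g(u)+g(v))/2$ or $g((u+v)/2)$. Absence of signalling for all $u,v$ is thus Jensen's equation, whose bounded solutions are affine. Every non-affine $g$ signals.

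\section{Final remarks}

A particular $g$-model can be quantum and violate a Bell inequality, as the half-circle model of \cite{C20,C21} does. Theorem~\ref{T1} shows that the arithmetic alone cannot be what keeps it quantum. A non-Newtonian account of quantum correlations based on (\ref{model}) needs an additional rule that declares some functions of the hidden variable unobservable. On the circle this concerns even a product of three half-circle variables.

Three quantitative questions remain open. The infimum of $T(g)$ in Theorem~\ref{T3} lies between $\pi-1$ and $\sinh(\pi/2)$, and we have not determined it. We do not know the growth rate of $T_{mm}(g)$ for analytic $g$ with $W(g)=\infty$, such as the escort rule with $q=2$. Nor do we know whether the exponential number of settings in Lemma~\ref{L2} is necessary.

\appendix

\section{Proofs of Lemmas~\ref{L1} and \ref{L2}}
\label{AppL}

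{\it Lemma~\ref{L1}.} Treat $\chi_S$ as a column of signs. Then $M_F=\sum_S\hat F(S)\chi_S\chi_S^T$, so $\|M_F\|_Q\le\|M_F\|_L\le\|F\|_A$.

Choose $\epsilon_S=\pm1$ with $\epsilon_S\hat F(S)=|\hat F(S)|$. The vectors $2^{-N/2}\chi_S$ form an orthonormal basis, so $U=2^{-N}\sum_S\epsilon_S\chi_S\chi_S^T$ is orthogonal. For vectors of length at most $1$,
\be
\sum_{z,z'}U_{zz'}\,u_z\cdot v_{z'}\le\Big(\sum_z|u_z|^2\Big)^{1/2}\Big(\sum_{z'}|v_{z'}|^2\Big)^{1/2}\le2^N.
\ee
On the other hand, $\sum_{z,z'}U_{zz'}F(zz')=2^N\|F\|_A$. Hence $\|M_F\|_Q\ge\|F\|_A$.

\medskip
{\it Lemma~\ref{L2}.} Let $C_{xy}=\av{a_xb_y}$ and $N=m+n-2$. Denote by $\xi_1,\dots,\xi_N$ the variables $a_1a_2,\dots,a_1a_m$, $b_1b_2,\dots,b_1b_n$. Put
\be
\omega_z=\prod_{i:\,z_i=-1}\xi_i,\qquad F(z)=\av{a_1b_1\omega_z}.
\ee
Since $\omega_z\omega_{z'}=\omega_{zz'}$, the correlation of $a_1\omega_z$ with $b_1\omega_{z'}$ is $F(zz')$. Thus $M_F$ is local. Each $a_x$ occurs among the $a_1\omega_z$ and each $b_y$ among the $b_1\omega_{z'}$, so $C$ is a submatrix of $M_F$. By Lemma~\ref{L1},
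\be
\|\varphi[C]\|_L\le\|M_{\varphi\circ F}\|_L=\|M_{\varphi\circ F}\|_Q\le T_{2^N2^N}(g).
\ee

\section{Proof of Theorem~\ref{T1}}
\label{AppT1}

Clearly $T\le B$. We prove $B\le W$ and $W\le T$.

{\it Upper bound.} Let $W<\infty$. The entrywise product of two vertices of $L_{mn}$ is a vertex, so $L_{mn}$ is closed under entrywise products. For $C\in L_{mn}$, the entrywise powers $C^{\circ k}$ and the limit $C^{\circ\infty}=\lim_jC^{\circ(2j+1)}$ therefore lie in $L_{mn}$. As $\varphi$ is odd,
\be
\varphi[C]=\sum_kc_kC^{\circ k}+c_\infty C^{\circ\infty},
\ee
including at entries equal to $\pm1$. Hence $\|\varphi[C]\|_L\le W$.

\medskip
For the lower bound assume $T<\infty$. Put $s=z_1+\dots+z_N$ and
\be
K_k(s)=\binom{N}{k}^{-1}\sum_{|S|=k}\chi_S(z),\qquad 0\le k\le N.
\ee
The right-hand side is symmetric in $z$, so it depends only on $s$. The Fourier coefficients of any function $F$ of $s$ depend only on $|S|$. Hence
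\be
F=\sum_{k=0}^Nw_kK_k,\qquad \|F\|_A=\sum_{k=0}^N|w_k|.\label{sym}
\ee

{\it Step 1: $\varphi$ is continuous on $(-1,1)$.} Fix $|t|<1$, an even $N\ge4$, and $|\varepsilon|\le(1-|t|)/N$. Then $\|t+\varepsilon s\|_A\le1$. By (\ref{key}), the function $F=\varphi(t+\varepsilon s)$ has an expansion (\ref{sym}) with $\sum_k|w_k|\le T$.

Compare the values at $s=0$ and $s=4$. Both $K_0=1$ and $K_N=(-1)^{(N-s)/2}$ take the same value at these points. For $1\le k\le N-1$, orthonormality of the $\chi_S$ under the uniform measure gives
\be
\sum_sp_N(s)K_k(s)^2=\binom{N}{k}^{-1}\le\frac1N,\qquad p_N(s)=2^{-N}\binom{N}{(N+s)/2}.
\ee
Since $p_N(0)\ge p_N(4)$, both $|K_k(0)|$ and $|K_k(4)|$ are at most $(Np_N(4))^{-1/2}$. Consequently,
\be
|\varphi(t+4\varepsilon)-\varphi(t)|\le\frac{2T}{\sqrt{Np_N(4)}}\qquad\textrm{for all }|\varepsilon|\le\frac{1-|t|}{N}.
\ee
By Stirling's formula $p_N(4)\sim\sqrt{2/(\pi N)}$. The right-hand side is thus $O(N^{-1/4})$, which proves continuity at $t$.

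\medskip
{\it Step 2: the power series.} Apply (\ref{key}) and (\ref{sym}) to $s/N$:
\be
\varphi(s/N)=\sum_{k=0}^Nw_k^{(N)}K_k(s),\qquad\sum_k|w_k^{(N)}|\le T.\label{wN}
\ee
Average this identity over independent signs $z_i$ of mean $t\in(-1,1)$. The right-hand side becomes $\sum_kw_k^{(N)}t^k$. The left-hand side tends to $\varphi(t)$ by the weak law of large numbers, because $\varphi$ is bounded and continuous at $t$.

By a diagonal argument, choose a subsequence of $N$ along which $w_k^{(N)}\to c_k$ for every $k$. Since $|w_k^{(N)}t^k|\le T|t|^k$, dominated convergence yields $\varphi(t)=\sum_kc_kt^k$ on $(-1,1)$. The even coefficients vanish because $\varphi$ is odd.

\medskip
{\it Step 3: the norm.} At $s=N$, formula (\ref{wN}) gives $\sum_kw_k^{(N)}=\varphi(1)$. For fixed $J\le N$ it follows that
\be
\sum_{k\le J}|w_k^{(N)}|+\Big|\varphi(1)-\sum_{k\le J}w_k^{(N)}\Big|\le T.
\ee
Let $N\to\infty$ along the subsequence, and then $J\to\infty$. We obtain $\sum_k|c_k|+|c_\infty|\le T$, that is, $W\le T$.

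\section{Proof of Theorem~\ref{T2}}
\label{AppT2}

For $\pm1$-valued variables $a_i$ write $r_{ij}=\varphi(\av{a_ia_j})=2g(\mu(a_i=a_j))-1$. Among three signs, either exactly one pair agrees or all three pairs do. The triples of agreement probabilities therefore fill the tetrahedron in (iv). So (iv) is equivalent to
\be
1+r_{12}+r_{13}+r_{23}\ge0\qquad\textrm{for all }a_1,a_2,a_3.\label{tri}
\ee
Every point of the tetrahedron dominates, coordinatewise, a point with $p_1+p_2+p_3=1$. This gives the last assertion of the theorem. Clearly (iii) implies (i) and (ii).

{\it (i)$\Rightarrow$(iv).} Let Alice use $a_1,a_2,a_3$ and let Bob use $a_1,a_2,a_1a_2a_3$. Then
\be
\varphi[C]=\begin{pmatrix}1&r_{12}&r_{23}\\ r_{12}&1&r_{13}\\ r_{13}&r_{23}&r_{12}\end{pmatrix}=(u_x\cdot v_y)
\ee
for some vectors of length at most $1$. The two unit entries force $u_1=v_1$ and $u_2=v_2$. Therefore
\be
0\le|u_1+u_2+u_3+v_3|^2\le4+4(r_{12}+r_{13}+r_{23}).
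\ee

{\it (ii)$\Rightarrow$(iv).} Let Alice use $a_1,a_2$ and let Bob use $a_1,a_3$. The CHSH inequality $E_{12}+E_{21}+E_{22}-E_{11}\ge-2$ for $E=\varphi[C]$ is (\ref{tri}).

{\it (iv)$\Rightarrow$(iii).} We glue joint distributions, in the manner of Fine \cite{Fine}. Given $a_1,a_2,a_3$ and $b_1,\dots,b_n$, fix $y$ and put $a_4=b_y$. On $\{\pm1\}^4$ define
\be
R(z)=1+\sum_{i<j}r_{ij}z_iz_j=R(-z).
\ee
Call $z$ even if $z_1z_2z_3z_4=1$, and odd otherwise. If $z$ is even and $z'$ is odd, then $z'$ differs from $z$ or from $-z$ in exactly one coordinate. With $i,j,k$ the other three coordinates,
\be
R(z)+R(z')=2(1+r_{ij}z_iz_j+r_{ik}z_iz_k+r_{jk}z_jz_k)\ge0,
\ee
by oddness of $\varphi$ and (\ref{tri}) applied to $z_ia_i$, $z_ja_j$, $z_ka_k$. Let $R_0$ be the minimum of $R$ over even $z$. It follows that
\be
P_y(z)=\frac{1}{16}\big(R(z)-R_0\,z_1z_2z_3z_4\big)
\ee
is a probability distribution with pair correlations $r_{ij}$. Its marginal on $(z_1,z_2,z_3)$ does not depend on $y$. Draw Alice's three results from this marginal, and for each $y$ draw Bob's result from $P_y(z_4|z_1,z_2,z_3)$. This is an ordinary local model for $\varphi[C]$.

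\section{Proof of Corollary~\ref{C2}}
\label{AppC2}

Put $\sigma(t)=\sin\frac{\pi}{2}t$. By the description of the tetrahedron in Appendix~\ref{AppT2}, numbers $p,q,r\in[0,1]$ are the pairwise disagreement probabilities of three signs exactly when
\be
r\in I(p,q)=\big[\,|p-q|,\ \min(p+q,\,2-p-q)\,\big].
\ee
This is also the condition for $\pi p,\pi q,\pi r$ to be the angles between three unit vectors in $\mathbb{R}^3$. Given $C\in L_{2n}$, fix unit vectors $u_1,u_2$ at angle $\pi\mu(a_1\ne a_2)$. Then choose each $v_y$ at angles $\pi\mu(a_x\ne b_y)$ from $u_x$, $x=1,2$. We get $u_x\cdot v_y=\sigma(C_{xy})$. Together with (\ref{Gr}), this gives $\sigma[L_{2n}]=Q_{2n}$.

Conversely, let $\varphi[L_{mn}]=Q_{mn}$. Projecting on a $2\times2$ block gives $\varphi[L_{22}]=Q_{22}$. Hence CHSH is violated, and Theorem~\ref{T2} excludes $m,n\ge3$.

The bijection $\psi=\sigma^{-1}\circ\varphi$ fixes $1$ and satisfies $\psi[L_{22}]=L_{22}$. Define a bijection $\kappa$ of $[0,1]$ by $\psi(1-2p)=1-2\kappa(p)$. It fixes $0$ and $1$. The matrix
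\be
\begin{pmatrix}1&1-2p\\ 1-2q&1-2r\end{pmatrix}
\ee
is local exactly when $r\in I(p,q)$, because its first entry forces $a_1=b_1$. Therefore
\be
\kappa\big(I(p,q)\big)=I\big(\kappa(p),\kappa(q)\big).\label{int}
\ee
Taking $p=q=r/2$, we see that $\kappa([0,r])$ is an interval starting at $0$. For $r'>r$ the value $\kappa(r')$ lies outside this interval, by injectivity. So $\kappa$ is increasing. Comparing the left endpoints in (\ref{int}) now gives $\kappa(p-q)=\kappa(p)-\kappa(q)$ for $p\ge q$. An increasing additive function with $\kappa(1)=1$ is the identity. Hence $\varphi=\sigma$.

\section{Proof of Theorem~\ref{T3}}
\label{AppT3}

By Theorem~\ref{T1} we may assume $W(g)<\infty$. The function $\psi=\varphi^{-1}$ is continuous, odd and increasing, and $\psi[Q_{mn}]\subset L_{mn}$. Moreover, $\psi(t)/t\to1/c_1\in(0,\infty]$ as $t\to0$. We bound this limit by means of the functional behind Grothendieck's estimate $K_G\ge\pi/2$ \cite{Pisier}.

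Divide the unit sphere of $\mathbb{R}^d$ into finitely many cells of normalized measures $\mu_x$, and choose a point $u_x$ in each. For any signs $a_x,b_y$,
\be
\sum_{x,y}\mu_x\mu_y(u_x\cdot u_y)a_xb_y\le\Big|\sum_x\mu_xa_xu_x\Big|\,\Big|\sum_y\mu_yb_yu_y\Big|
\le\Big(\max_{|e|=1}\sum_x\mu_x|u_x\cdot e|\Big)^2.
\ee
The matrix $\psi(u_x\cdot u_y)$ is local, so the final bound also holds with this matrix in place of $a_xb_y$. Letting the diameters of the cells tend to zero, we find
\be
\av{\tau\psi(\tau)}\le\av{|\tau|}^2,\label{sphere}
\ee
where $\tau$ is a coordinate of a uniformly distributed unit vector.

We have $\av{\tau^2}=1/d$ and $\av{\tau^4}=3/(d(d+2))$. As $\sqrt d\,\tau$ is asymptotically standard normal with bounded second moments, $d\av{|\tau|}^2\to2/\pi$. Take $0<c<1/c_1$, and $\delta>0$ such that $t\psi(t)\ge ct^2$ for $|t|\le\delta$. Since $t\psi(t)\ge0$ everywhere,
\be
d\av{\tau\psi(\tau)}\ge cd\left(\av{\tau^2}-\frac{\av{\tau^4}}{\delta^2}\right)=c\left(1-\frac{3}{(d+2)\delta^2}\right).
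\ee
Multiplying (\ref{sphere}) by $d$ and letting $d\to\infty$ gives $c\le2/\pi$. Hence $c_1\ge\pi/2$. The remaining coefficients, including $c_\infty$, sum to $1-c_1$. Therefore
\be
T(g)=W(g)\ge c_1+|1-c_1|\ge\pi-1.
\ee

\section{Proof of Theorem~\ref{T4}}
\label{AppT4}

(a) We use the averaging device of \cite{HKKR}, keeping track of the size of the group. By (\ref{triv}) the upper limit is at most $\frac12$. Suppose $T_{mm}(g)=O(m^\gamma)$ with $\gamma<\frac12$. We show that $\varphi$ is then analytic at every $t\in(-1,1)$.

Put $\delta=(1-|t|)/e$ and $H(\theta)=\varphi(t+\delta\sin\theta)$. This function is continuous and $2\pi$-periodic. Denote its Fourier coefficients by $H_N$. For $N\ge1$ let
\be
F(z)=\frac{\pi}{4N}(z_1+\dots+z_N),\qquad\|F\|_A=\frac{\pi}{4}<1.
\ee
The norm $\|\cdot\|_A$ is submultiplicative, so $\|\sin(\theta+F)\|_A\le e^{\|F\|_A}<e$ for all real $\theta$. Thus $\|t+\delta\sin(\theta+F)\|_A\le1$, and (\ref{key}) gives $\|H(\theta+F)\|_A\le T_{2^N2^N}(g)$. Now
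\be
\frac{1}{2\pi}\int_0^{2\pi}H(\theta+F)e^{-iN\theta}{\rm d}\theta=H_Ne^{iNF}=H_N\prod_{j=1}^N\frac{1+iz_j}{\sqrt2}.
\ee
The product has $2^N$ Fourier coefficients of modulus $2^{-N/2}$, so its norm is $2^{N/2}$. Taking norms,
\be
|H_{-N}|=|H_N|\le2^{-N/2}\,T_{2^N2^N}(g)=O\big(2^{-(1/2-\gamma)N}\big).
\ee
A continuous periodic function with exponentially decaying Fourier coefficients is real-analytic. Hence $\varphi(t')=H\big(\arcsin\frac{t'-t}{\delta}\big)$ is analytic near $t$.

\medskip
(b) By Bernstein's theorem \cite{Tref}, a function analytic near $[-1,1]$ has a Chebyshev expansion $\varphi=\sum_k\beta_k\mathcal{T}_k$ with $\beta_k=O(\varrho^{-k})$ for some $\varrho>1$. Let $C\in L_{mm}$. The norm $\|\cdot\|_L$ is submultiplicative for entrywise products, so the recurrence $\mathcal{T}_{k+1}=2t\mathcal{T}_k-\mathcal{T}_{k-1}$ gives $\|\mathcal{T}_k[C]\|_L\le(1+\sqrt2)^k$. Also $\|\mathcal{T}_k[C]\|_Q\le\sqrt m$ by (\ref{triv}). Choose $0<\vartheta<1$ with $(1+\sqrt2)^\vartheta<\varrho$. The weighted geometric mean of the two bounds yields
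\be
\|\varphi[C]\|_Q\le m^{(1-\vartheta)/2}\sum_k|\beta_k|(1+\sqrt2)^{\vartheta k}=O\big(m^{(1-\vartheta)/2}\big).
\ee

\end{document}
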